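# Inverse parabolic problem with a quasi-analytic initial value: a sharp condition for uniqueness by a single measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the determination of the potential in a parabolic equation from a known initial value and one measurement on an arbitrary subboundary. Imanuvilov and Yamamoto proved uniqueness, up to the zero set of the initial value, when its Fourier coefficients decay faster than $e^{-C\lambda^{2/3}}$ for every $C$. We lower the exponent to $1/2$. If the decay holds for both operators, a Denjoy–Carleman condition suffices. For smooth coefficients we obtain uniqueness in the whole domain for every such nonzero initial value, and we show that the exponent $1/2$ and the Denjoy–Carleman condition are optimal for this statement. Finally, for a fixed positive initial value, a generic potential is determined without any decay condition.

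**Key words.** inverse coefficient problem, parabolic equation, Carleman estimate, quasi-analyticity, generic uniqueness

**AMS subject classifications.** 35R30, 35K20, 26E10

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^n$ is a bounded connected open set of class $C^2$, all functions are real, and $\|\cdot\|$ is the $L^2$-norm. The matrix $(a_{ij})$ is symmetric and uniformly positive definite, with entries in $C^2(\overline\Omega)$. With $\partial_{\nu_A}$ the conormal derivative, put

$$Aw=-\sum_{i,j=1}^n\partial_i(a_{ij}\partial_jw),\qquad \mathcal D(A)=\{w\in H^2(\Omega);\ \partial_{\nu_A}w=0\text{ on }\partial\Omega\}.$$

For $c_1,c_2\in L^\infty(\Omega)$ we write $A_j=A-c_j$. We speak of the *smooth case* when $\partial\Omega$ is of class $C^\infty$ and $a_{ij},c_1,c_2\in C^\infty(\overline\Omega)$.

**Inverse problem.** *Given $a\in L^2(\Omega)$, let $u=e^{-tA_1}a$ and $v=e^{-tA_2}a$ be the solutions of*

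$$\partial_tu+A_1u=0,\quad \partial_tv+A_2v=0,\quad \partial_{\nu_A}u=\partial_{\nu_A}v=0,\quad u(\cdot,0)=v(\cdot,0)=a.\tag{1.1}$$

*Let $T>0$, and let $\gamma\subset\partial\Omega$ be non-empty and relatively open. Decide whether*

$$u=v\quad\text{on }\gamma\times(0,T)\tag{1.2}$$

*forces $c_1=c_2$.*

If the state is prescribed at an intermediate time rather than at $t=0$, the method of Bukhgeim and Klibanov [3] applies; see [9]. For $t=0$, Klibanov [14] and Imanuvilov and Yamamoto [10] passed to a hyperbolic equation, which requires geometric assumptions on $\gamma$. In one dimension, the problem with $a>0$ is solved in [12]. The recent works [1] and [6] treat other single measurements: a random heat flux with a finite-dimensional class of unknowns, and passive data under geometric hypotheses.

The closest result is that of Imanuvilov and Yamamoto [11], where $\gamma$ is arbitrary. To state it, we multiply $u$ and $v$ by a common exponential in $t$ so that $A_1,A_2\ge1$. Let $\Lambda=\sigma(A_1)\cup\sigma(A_2)$. For $\lambda\in\Lambda$, let $P_\lambda$ and $Q_\lambda$ be the orthogonal projections onto $\ker(A_1-\lambda)$ and $\ker(A_2-\lambda)$. For continuous $a$, set $\Gamma=\{x\in\gamma;\ a(x)\neq0\}$, and let $\omega$ be the union of those components of $\{x\in\Omega;\ a(x)\ne0\}$ whose closures meet $\Gamma$. It is proved in [11], for continuous potentials, that (1.2) gives $c_1=c_2$ in $\omega$ if

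$$\sum_\lambda e^{\theta(\lambda)}\|P_\lambda a\|^2<\infty\quad\text{with}\quad \lim_{\eta\to\infty}\frac{\theta(\eta)}{\eta^{2/3}}=\infty,\tag{1.3}$$

or if the same holds for $Q_\lambda$. The proof there also covers the case where the series converges with $\theta(\eta)=\sigma\eta^{1/2}$, $\sigma>0$, for *both* operators. We know of no later weakening of these hypotheses for $n\ge2$.

We call $\theta:[1,\infty)\to[0,\infty)$ a *weight* if $t\mapsto\theta(e^t)$ is nondecreasing and convex. We use two alternative hypotheses.

**Condition A.** For some $\sigma>0$,

$$\sum_\lambda e^{\sigma\sqrt\lambda}\|P_\lambda a\|^2<\infty\quad\text{or}\quad\sum_\lambda e^{\sigma\sqrt\lambda}\|Q_\lambda a\|^2<\infty .$$

**Condition B.** For some weight $\theta$,

$$\sum_\lambda e^{\theta(\lambda)}\big(\|P_\lambda a\|^2+\|Q_\lambda a\|^2\big)<\infty\tag{1.4}$$

and

$$\int_1^\infty\frac{\theta(\eta)}{\eta^{3/2}}\,d\eta=\infty.\tag{1.5}$$

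Condition A follows from (1.3). Condition B admits, for instance, $\theta(\eta)=\eta^{1/2}/\log\eta$ for large $\eta$. Either condition implies $a\in C(\overline\Omega)$.

**Theorem 1.** *Let $c_1,c_2\in L^\infty(\Omega)$, and assume Condition A or Condition B. Then (1.2) implies $c_1=c_2$ a.e. in $\omega$.*

The set $\omega$ ends at the nodal surfaces of $a$, and it is empty if $a=0$ on $\gamma$. The next theorem removes both restrictions.

**Theorem 2.** *In the smooth case, let $a\not\equiv0$ satisfy Condition A or Condition B. Then (1.2) implies $c_1=c_2$ in all of $\Omega$.*

**Theorem 3.** *For every $n\ge1$ there are $\Omega$, $(a_{ij})$, $\gamma$ and $c_1\not\equiv c_2$, in the smooth case, with the following property. For every weight $\theta$ violating (1.5), some $a\in C^\infty(\overline\Omega)$ with $a\ge0$, $a\not\equiv0$ satisfies (1.4), and (1.2) holds for all $T$.*

**Corollary.** *In the smooth case, (1.4) with a given weight $\theta$ guarantees uniqueness in $\Omega$ for all $a\not\equiv0$ if and only if (1.5) holds. For $\theta(\eta)=\eta^p$, imposed on one operator or on both, the condition is $p\ge\frac12$.*

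The last theorem assumes no decay. For fixed $a$, we call $c_1$ *identifiable* if, for every $\gamma$, every $T$ and every $c_2\in L^\infty(\Omega)$, (1.2) implies $c_1=c_2$ a.e.

**Theorem 4.** *Let $a\in C^2(\overline\Omega)$ be positive on $\overline\Omega$, with $\partial_{\nu_A}a=0$. Then the identifiable potentials contain a dense $G_\delta$ subset of $C(\overline\Omega)$.*

**Remark.** The initial values in Theorem 3 vanish near $\gamma$. They show the optimality of Theorem 2, but not that of Theorem 1. Whether *every* potential is identifiable when $a>0$ and $n\ge2$ is not settled here.

The matching of eigencomponents on $\gamma$ is taken from [11], and the use of the equation at $t=0$ goes back to [3]. Carleman estimates with parameter of size $\sqrt\lambda$ are familiar from Donnelly and Fefferman [5], and splitting at a time frequency comparable to the parameter is in the spirit of Tataru [18]. Unlike [11], we do not continue the solution to an elliptic equation in $(x,t)$, which needs analyticity. We estimate each mode separately and run an iteration in the Carleman parameter. The zeros of $a$ are crossed with a singular weight. Integral conditions like (1.5) appear, for different inverse problems, in Daudé et al. [4] and Ylinen [19].

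Section 2 states the Carleman estimate. Theorems 1 and 2 are proved in Section 3, Theorem 3 in Section 4, and Theorem 4 in Section 5. Section 6 contains the proof of the Carleman estimate.

## 2. Key Carleman estimate

We extend $a_{ij}$ to a neighborhood of $\overline\Omega$, keeping regularity and ellipticity, and extend $c_2$ by zero. Let $x_0\in\overline\Omega$, and let $d$ be smooth near $x_0$ with $d(x_0)=0$ and $\nabla d(x_0)\ne0$. For a constant $M\ge1$ and a ball $V$ centered at $x_0$, put

$$\psi=-d+\frac M2d^2-|x-x_0|^2,\qquad V^+=V\cap\{d>0\},\qquad \|w\|_{\tau,s}=\|d^{-\tau}e^{s\psi}w\|_{L^2(V^+)}.$$

**Lemma 2.1.** *There are constants $M,C,s_0,\tau_0\ge1$ and a ball $V$, on which $|d|\le\frac1{2M}$, such that*

$$s^{3/2}\|w\|_{\tau,s}+\tau^{3/2}\|w\|_{\tau+2,s}\le C\|(A_2-\lambda)w\|_{\tau,s}\tag{2.1}$$

*for all $s\ge s_0$ and $0\le\lambda\le s^2$, in each of the following cases:*

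*(a) $\tau=0$ (the second term is absent), and $w\in H^2(V)$ has compact support in $V\cap\{d\ge0\}$;*

*(b) $\tau\ge\tau_0$, and $w\in C_c^\infty(V)$ vanishes where $d\le0$.*

The proof is given in Section 6. The lemma remains true when $V$ is shrunk. For the ball in use, we fix $\chi\in C_c^\infty(V)$ with $0\le\chi\le1$ and $\chi=1$ near $x_0$. Since $\psi\le-|x-x_0|^2$ in $V^+$, there is $\kappa>0$ with

$$\|[A,\chi]w\|_{\tau,s}\le Ce^{-\kappa s}\big\||w|+|\nabla w|\big\|_{\tau,0}.\tag{2.2}$$

We also use two classical results.

**Unique continuation** ([2]; [8, Section 17.2]). An $H^2_{\rm loc}$ solution of $(A_j-\lambda)w=0$ in a connected open set is zero if it vanishes in a non-empty open subset. For smooth coefficients, it suffices that $w$ be *flat* at one point, that is, vanish there with all derivatives.

**The Denjoy–Carleman theorem** ([16, Theorem 19.11]). Let $(M_k)$ be positive and logarithmically convex, with $\int_1^\infty r^{-2}\log\sup_k(r^k/M_k)\,dr=\infty$. If $h\in C^\infty(\mathbb R)$ is flat at $0$ and $|h^{(k)}|\le CM_k$ for all $k$, then $h\equiv0$.

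## 3. Proofs of Theorems 1 and 2

By symmetry, under Condition A we may assume that the series with $P_\lambda$ converges. The proof has six steps.

**First Step: the equations for the modes.**

Put

$$f=c_1-c_2,\qquad p_\lambda=P_\lambda a,\qquad y_\lambda=P_\lambda a-Q_\lambda a.$$

By Weyl's law and elliptic regularity, for some $r_0$ we have

$$\sum_\lambda\lambda^{-r_0}<\infty,\qquad \|p_\lambda\|_{C(\overline\Omega)}\le C\lambda^{r_0}\|p_\lambda\|,\qquad \|y_\lambda\|_{H^k(\Omega)}\le C_k\lambda^{k/2}.\tag{3.1}$$

Here $k\le2$ in general. In the smooth case $k$ is arbitrary, and also $\|p_\lambda\|_{H^k(\Omega)}\le C_k\lambda^{k/2}\|p_\lambda\|$.

The series $u-v=\sum e^{-\lambda t}y_\lambda$ is analytic in $t>0$ with values in $H^2(\Omega)$. By (1.2), its trace on $\gamma$ vanishes for all $t>0$. If $\lambda$ were the least element of $\Lambda$ with $y_\lambda|_\gamma\ne0$, multiplying by $e^{\lambda t}$ and letting $t\to\infty$ would give a contradiction. Hence

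$$(A_2-\lambda)y_\lambda=fp_\lambda\ \text{ in }\Omega,\qquad y_\lambda=\partial_{\nu_A}y_\lambda=0\ \text{ on }\gamma.\tag{3.2}$$

We extend $f$, $p_\lambda$ and $y_\lambda$ by zero outside $\Omega$. Near each point of $\Omega\cup\gamma$, the function $y_\lambda$ then belongs to $H^2$ and satisfies the equation in (3.2).

Set $\Theta(r)=r$ under Condition A, and $\Theta(r)=\theta(r^2)$ under Condition B. In both cases $\Theta$ is nondecreasing, convex as a function of $\log r$, and

$$\int_1^\infty\frac{\Theta(r)}{r^2}\,dr=\infty.\tag{3.3}$$

Convexity and (3.3) imply $\Theta(r)/\log r\to\infty$.

We call a family of numbers $(b_\lambda)$ *$\Theta$-small* if $|b_\lambda|\le Ce^{-c\Theta(\sqrt\lambda)}$ for some $C,c>0$. Such families are summable. They remain $\Theta$-small after taking square roots of their moduli or multiplying by powers of $\lambda$.

By hypothesis and (3.1), $\|p_\lambda\|_{C(\overline\Omega)}$ is $\Theta$-small. In the smooth case, so is every $C^k(\overline\Omega)$-norm of $p_\lambda$. Moreover $a\in\mathcal D(A_1)=\mathcal D(A_2)$, so in $L^2(\Omega)$

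$$\sum_\lambda y_\lambda=0,\qquad \sum_\lambda\lambda y_\lambda=A_1a-A_2a=-fa.\tag{3.4}$$

**Second Step: local decay of $y_\lambda$.**

Let $x_0\in\Omega\cup\gamma$, and let $d$ be as in Section 2. We call $(x_0,d)$ *admissible* if $f$ and all the $y_\lambda$ vanish on $\{d<0\}$ in some neighborhood of $x_0$ independent of $\lambda$. We always take $V$ inside this neighborhood, with $V\cap\partial\Omega\subset\gamma$.

**Lemma 3.1.** *If $(x_0,d)$ is admissible, then $\|y_\lambda\|_{H^1(V)}$ is $\Theta$-small for some ball $V$. In the smooth case, so is $\|y_\lambda\|_{C^k(\overline{V\cap\Omega})}$ for every $k$.*

*Proof.* It suffices to prove that $\|y_\lambda\|_{L^2(V)}$ is $\Theta$-small for some ball. Indeed, we then apply $\|w\|_{H^k}^2\le C\|w\|\,\|w\|_{H^{2k}}$ to $w=\chi y_\lambda$, and use (3.1) and the Sobolev embedding.

Under Condition B there is nothing more to prove. Under Condition A, apply (2.1) to $\chi y_\lambda$ with $\tau=0$ and $s=\sqrt\lambda\ge s_0$. By (2.2) and (3.2),

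$$\|\chi y_\lambda\|_{0,s}\le C\|p_\lambda\|+Ce^{-\kappa s}\|y_\lambda\|_{H^1(\Omega)}\le Ce^{-2\delta s}$$

for some $\delta>0$. On a small ball about $x_0$ we have $\chi=1$ and $\psi\ge-\delta$. There the $L^2$-norm of $y_\lambda$ is at most $Ce^{-\delta\sqrt\lambda}$. ∎

Thus the series

$$Y_l=\sum_\lambda\lambda^ly_\lambda,\qquad l=0,1,2,\dots,$$

converge in $H^1(V)$, and (3.4) gives $Y_0=0$ and $Y_1=-fa$. In the smooth case they converge in $C^\infty(\overline{V\cap\Omega})$. Writing $a^{(l)}=A_1^la=\sum\lambda^lp_\lambda$, we then obtain from (3.2)

$$A_2Y_l=Y_{l+1}+fa^{(l)}.\tag{3.5}$$

**Third Step: an estimate of $f$ by the modes.**

This step and the next prove the following local result.

**Lemma 3.2.** *Let $(x_0,d)$ be admissible, and suppose that one of the following holds.*

*(i) $a(x_0)\ne0$.*

*(ii) We are in the smooth case, $V^+\subset\Omega$, and $a=d^mb$ on $\overline{V^+}$, where $m\ge1$, $b$ is smooth and $b(x_0)\neq0$.*

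*Then $f$ and all the $y_\lambda$ vanish in a common neighborhood of $x_0$.*

We shrink $V$ so that Lemmas 2.1 and 3.1 hold on a slightly larger ball. We also arrange that $|a|\ge c>0$ on $V\cap\Omega$ in case (i), and $|b|\ge c>0$ in case (ii). We claim that there are $\tau\in\{0\}\cup[\tau_0,\infty)$ and an integer $L\ge0$ such that

$$N_\lambda:=\|p_\lambda\|_{C(\overline\Omega)}+\big\||y_\lambda|+|\nabla y_\lambda|\big\|_{\tau,0}\quad\text{is }\Theta\text{-small},\tag{3.6}$$

$$F(s):=\|\chi f\|_{\tau,s}\le C\|\chi Y_{L+1}\|_{\tau,s}+Ce^{-\kappa s}<\infty,\qquad s\ge s_0.\tag{3.7}$$

In case (i), take $\tau=L=0$ and use $Y_1=-fa$. For the rest of this step we treat case (ii).

*Flatness on $\Sigma=V\cap\{d=0\}$.* All functions are considered on the side $d\ge0$. Put $\alpha=\sum a_{ij}\partial_id\,\partial_jd>0$. For smooth $g$ and $k\ge2$,

$$A_j(d^kg)=d^{k-2}\widetilde g,\qquad \widetilde g=-k(k-1)\alpha g\ \text{ on }\Sigma,\tag{3.8}$$

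with $\widetilde g$ smooth. Therefore

$$a^{(l)}=d^{m-2l}b_l,\qquad b_l=\frac{m!}{(m-2l)!}(-\alpha)^lb\ \text{ on }\Sigma,\qquad 2l\le m.\tag{3.9}$$

Suppose that $f$ is not flat on $\Sigma$. Then $f=d^\ell g$ for some $\ell\ge0$ and some smooth $g$ with $g|_\Sigma\not\equiv0$. We show by induction that, for $0\le 2l\le\ell+m$,

$$Y_{l+1}=d^{\ell+m-2l}G_l,\qquad G_l=-\beta_l(-\alpha)^lgb\ \text{ on }\Sigma,$$

with $G_l$ smooth and constants $\beta_l>0$. For $l=0$ this is $Y_1=-fa$. For $l\ge1$, use $Y_{l+1}=A_2Y_l-fa^{(l)}$. By (3.8), the first term contributes $k(k-1)\beta_{l-1}>0$ to $\beta_l$, where $k=\ell+m-2l+2$. By (3.9), the second contributes $m!/(m-2l)!$ if $2l\le m$. It contributes $0$ if $2l>m$, since $fa^{(l)}$ is divisible by $d^\ell$. This completes the induction.

For $l=\lfloor(\ell+m)/2\rfloor$, it follows that $Y_{l+1}$ or its gradient is nonzero somewhere on $\Sigma$. This is impossible, because every $y_\lambda$ has zero Cauchy data on $\Sigma$. So $f$ is flat on $\Sigma$.

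By (3.2) and (3.8), each $y_\lambda$ is then flat on $\Sigma$, and hence so is each $Y_l$. Thus Lemma 2.1(b) applies to $\chi y_\lambda$ and $\chi Y_l$. Taylor's formula and Lemma 3.1 give (3.6) for every $\tau$.

*Proof of (3.7).* Let $L=\lceil m/2\rceil$, $\tau\ge\tau_0+1$, and

$$I_l=\|\chi Y_{l+1}\|_{\tau+m-2l,\,s},\qquad 0\le l\le L.$$

All these norms, and $F(s)$, are finite by flatness. Since $|Y_1|\ge c\,d^m|f|$, we have $F\le CI_0$. Also $|a^{(l)}|\le Cd^{m-2l}$ for $l\le L$. This follows from (3.9) if $2l\le m$, and is trivial if $2l=m+1$.

Apply (2.1) to $\chi Y_l$, with $\lambda=0$ and with $\tau+m-2l\ge\tau-1$ in place of $\tau$. By (3.5) and (2.2),

$$(\tau-1)^{3/2}I_{l-1}\le C(I_l+F)+C_\tau e^{-\kappa s},\qquad 1\le l\le L,$$

where $C$ does not depend on $\tau$ or $s$. Combining these inequalities gives

$$F\le C(\tau-1)^{-3/2}(F+I_L)+C_\tau e^{-\kappa s}.$$

We fix $\tau$ so large that the term with $F$ is absorbed. Since $m-2L\le0$ and $d\le1$, we have $I_L\le\|\chi Y_{L+1}\|_{\tau,s}$. This proves (3.7).

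**Fourth Step: iteration in the Carleman parameter.**

We treat cases (i) and (ii) together. Put

$$G(s)=F(s)+e^{-\kappa s},\qquad E(s)=-\frac1s\log G(s),\qquad H_\lambda(s)=\|\chi y_\lambda\|_{\tau,s}.$$

Assume that there is no neighborhood of $x_0$ in which $f=0$ a.e. Since $\psi(x_0)=0$, for every $\varepsilon>0$ we have $F(s)\ge c_\varepsilon e^{-\varepsilon s}$ with $c_\varepsilon>0$. Also $G$ is bounded, because $\psi\le0$ in $V^+$. Hence

$$E(s)\to0\quad\text{and}\quad e^{-\kappa s}=o(G(s))\qquad\text{as }s\to\infty.\tag{3.10}$$

By (2.1), (2.2) and (3.2),

$$H_\lambda(s)\le Cs^{-3/2}N_\lambda G(s)\qquad\text{for }s\ge\max\{s_0,\sqrt\lambda\}.\tag{3.11}$$

Insert $\|\chi Y_{L+1}\|_{\tau,s}\le\sum\lambda^{L+1}H_\lambda(s)$ into (3.7). By (3.6) and (3.11), the terms with $\sqrt\lambda\le s$ add up to $O(s^{-3/2})G(s)$. With (3.10), we obtain for large $s$

$$G(s)\le C\sum_{\sqrt\lambda>s}\lambda^{L+1}H_\lambda(s).\tag{3.12}$$

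Let $r=\sqrt\lambda>s$ with $s$ large. Then $H_\lambda(0)\le N_\lambda$, and (3.11) gives $H_\lambda(r)\le N_\lambda G(r)$. By Hölder's inequality,

$$H_\lambda(s)\le H_\lambda(0)^{1-s/r}H_\lambda(r)^{s/r}\le N_\lambda e^{-sE(r)}.$$

Dividing (3.12) by $G(s)=e^{-sE(s)}$, we get

$$1\le C\sum_{\sqrt\lambda>s}\lambda^{L+1}N_\lambda\,e^{s(E(s)-E(\sqrt\lambda))}.\tag{3.13}$$

By (3.6), there is $c>0$ with $\sum\lambda^{L+1}N_\lambda e^{c\Theta(\sqrt\lambda)}<\infty$. The tails of this series tend to zero. Hence there is $s_1$ such that, for every $s\ge s_1$, at least one exponent in (3.13) is at least $c\Theta(\sqrt\lambda)$. That is, there is $s'>s$ with $(s')^2\in\Lambda$ and

$$E(s)-E(s')\ge c\,\frac{\Theta(s')}{s}\ge c\int_s^{s'}\frac{\Theta(r)}{r^2}\,dr.$$

Define $s_{k+1}=s_k'$. Since $\Lambda$ has no finite accumulation point, $s_k\to\infty$. Summing over $k$ and using (3.10), we find

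$$E(s_1)\ge c\int_{s_1}^\infty\frac{\Theta(r)}{r^2}\,dr,$$

which contradicts (3.3).

Hence $f=0$ in a ball about $x_0$. In this ball $(A_2-\lambda)y_\lambda=0$, and $y_\lambda=0$ where $d<0$. Unique continuation gives $y_\lambda=0$ in the ball. Lemma 3.2 is proved. ∎

**Fifth Step: proof of Theorem 1.**

Let $U$ be the open set of points of $\Omega$ having a neighborhood in which $f$ and all the $y_\lambda$ vanish. We claim:

$$\text{a component }D\text{ of }\{x\in\Omega;\ a(x)\ne0\}\text{ that meets }U\text{ is contained in }U.\tag{3.14}$$

Otherwise there is $x_1\in D\cap\partial U$. Take $z\in U$ close to $x_1$, and let $B(z,R)$ be the largest ball about $z$ contained in $U$. Its closure lies in $D$, and its boundary contains a point $x_0\notin U$. Lemma 3.2(i) with $d=|x-z|^2-R^2$ gives $x_0\in U$, a contradiction.

Now let $x_0\in\Gamma$. As $\partial\Omega$ is of class $C^2$, there is an exterior ball $B(z,R)$ touching $\partial\Omega$ at $x_0$. With $d=|x-z|^2-R^2$, Lemma 3.2(i) shows that $U$ contains all points of $\Omega$ near $x_0$. So every component of $\omega$ meets $U$, and (3.14) gives $\omega\subset U$. ∎

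**Sixth Step: proof of Theorem 2.**

*The zeros of $a$ have finite order.* Suppose that $a$ is flat at $x\in\overline\Omega$. Then so is every $a^{(l)}$. For a multi-index $\beta$, the function

$$h(t)=\sum_\lambda\partial^\beta p_\lambda(x)\cos(t\sqrt\lambda)$$

is therefore flat at $t=0$. Its coefficients are $\Theta$-small, so for some $c>0$

$$|h^{(k)}|\le CM_k,\qquad M_k=\sup_{r\ge1}r^ke^{-c\Theta(r)}.$$

The sequence $(M_k)$ is logarithmically convex. Given $r\ge1$, let $k'\ge0$ be the slope of a supporting line of $t\mapsto c\Theta(e^t)$ at $t=\log r$, and let $k=\lfloor k'\rfloor$. Then $M_k\le r^{k'}e^{-c\Theta(r)}$, so $r^k/M_k\ge e^{c\Theta(r)}/r$. By (3.3) and the Denjoy–Carleman theorem, $h\equiv0$. Hence all its coefficients vanish, and every $p_\lambda$ is flat at $x$.

Since $a\not\equiv0$, some $p_\lambda$ is not identically zero. By unique continuation, $a$ is flat at no point of $\Omega$. Nor is $a$ flat on a non-empty open part of $\gamma$, since that $p_\lambda$ could then be extended by zero across it.

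*The set $U$ is not empty.* Near a point of $\gamma$, take a smooth defining function $d$ of $\Omega$, positive in $\Omega$. There is a largest $m\ge0$ such that $a=d^mb$ with $b$ smooth in this neighborhood. Choose $x_0\in\gamma$ there with $b(x_0)\ne0$. Lemma 3.2 applies at $x_0$, so $U\neq\emptyset$.

*The set $U$ equals $\Omega$.* Otherwise $Z=\Omega\cap\partial U$ is non-empty. Choose $x_0\in Z$ at which the vanishing order $m$ of $a$ is least among the points of $Z$. By (3.14), $m\ge1$. Choose $\beta$ with $|\beta|=m-1$ and $\nabla\partial^\beta a(x_0)\ne0$, and put $d=\partial^\beta a$. By the minimality of $m$, $d=0$ on $Z$.

Take a coordinate box $O\subset\Omega$ about $x_0$ in which $d$ is one of the coordinates. The connected sets $O^\pm=O\cap\{\pm d>0\}$ do not meet $\partial U$. So each of them is contained in $U$ or disjoint from $U$. Since $x_0\in\partial U$, at least one is contained in $U$. If both were, continuity would give $x_0\in U$.

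After changing the sign of $d$ if necessary, we thus have $O^-\subset U$ and $O^+\cap U=\emptyset$. Then $O\cap\{d=0\}\subset Z$, so $a$ vanishes to order at least $m$ on this hypersurface. Hence $a=d^mb$ with $b$ smooth and $b(x_0)\ne0$. Lemma 3.2(ii) gives $x_0\in U$, a contradiction. ∎

## 4. Proof of Theorem 3

The example rests on the classical fact that reflecting a one-dimensional potential preserves its Neumann spectrum; compare [7]. Ylinen [19] uses a related one-dimensional reduction to prove nonuniqueness for disjoint sources and receivers.

Put $\xi=|x|^n/n-1$ and

$$\Omega=\{0<\xi<3\},\qquad\gamma=\{\xi=0\},\qquad a_{ij}=|x|^{2-2n}\delta_{ij}.$$

For $n=1$ we keep only $x>0$. On functions of $\xi$, we have $A=-\partial_\xi^2$, and $dx$ is a constant multiple of $d\xi$. Choose $q\in C_c^\infty(1,2)$ with $q\ge0$ and $q(\xi)\not\equiv q(3-\xi)$, and set

$$c_1=-1-q(\xi),\qquad c_2=-1-q(3-\xi).$$

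We use only functions of $\xi$, so $A_1$ and $A_2$ act as Neumann operators on $(0,3)$.

**First Step: every smooth $a$ supported in $(2,3]$ satisfies (1.2).**

For $z>0$, let $\zeta_j$ solve $-\zeta_j''+(z-c_j)\zeta_j=0$ with $\zeta_j(3)=1$ and $\zeta_j'(3)=0$. Then $\zeta_1=\zeta_2$ on $[2,3]$.

The functions $\zeta_1(\xi)$ and $\zeta_2(3-\xi)$ solve the same equation. Evaluating their Wronskian at $0$ and at $3$ gives $\zeta_1'(0)=\zeta_2'(0)$. This number is nonzero, because $-z$ is not an eigenvalue.

For $w_j=(A_j+z)^{-1}a$, Green's formula gives

$$\int_2^3a\zeta_j\,d\xi=-w_j(0)\zeta_j'(0).$$

Hence $w_1(0)=w_2(0)$ for all $z>0$. These are the Laplace transforms of $u|_\gamma$ and $v|_\gamma$, so (1.2) holds for all $T$.

**Second Step: choice of $a$.**

We use Ingham's construction [13]. Let $\theta$ be a weight violating (1.5), and put

$$\Psi(r)=\theta(1+r^2)-\theta(1)+\sqrt r,\qquad r_k=\Psi^{-1}(k)\quad(k\ge1).$$

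Then $\sum_k r_k^{-1}\le\int_{r_1}^\infty\Psi(r)r^{-2}dr<\infty$. Choose $k_0$ with $\sum_{k\ge k_0}e/r_k<1$. Let $b$ be the infinite convolution of the uniform probability densities on $[-e/r_k,e/r_k]$, $k\ge k_0$. For $r>0$,

$$|\widehat b(r)|=\prod_{k\ge k_0}\left|\frac{\sin(er/r_k)}{er/r_k}\right|\le e^{k_0-\Psi(r)},$$

since each factor is at most $1$, and at most $1/e$ when $r_k\le r$. Thus $b\in C_c^\infty(-1,1)$ is even, nonnegative and not identically zero. Set $a(\xi)=b(\xi-3)$.

Let $e_\lambda$ be a normalized eigenfunction of $A_1$ or $A_2$ on $(0,3)$. On $[2,3]$ it equals $e_\lambda(3)\cos(\sqrt{\lambda-1}\,(3-\xi))$. The normalization therefore gives $|e_\lambda(3)|\le C$, and

$$\Big|\int_0^3ae_\lambda\,d\xi\Big|=\tfrac12|e_\lambda(3)|\,|\widehat b(\sqrt{\lambda-1})|\le Ce^{-\theta(\lambda)-(\lambda-1)^{1/4}}.$$

This implies (1.4). ∎

The Corollary follows from Theorems 2 and 3.

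## 5. Proof of Theorem 4

We find a dense set of potentials satisfying Condition A and then apply Baire's theorem. For generic uniqueness in other formally determined problems, see Stefanov [17].

**First Step: identifiable potentials are dense.**

We use that $e^{-tA}$ is a strongly continuous contraction semigroup on $C(\overline\Omega)$ (see [15]). Fix $c\in C(\overline\Omega)$ and $0<\delta\le1$. Put $B=A-c$ and $h=Ba\in C(\overline\Omega)$. For $0<\varepsilon\le1$ and $g\in C(\overline\Omega)$ with $\|g\|_\infty\le\delta$, define

$$\mathcal T g=\frac{h-e^{-\varepsilon(B-g)}h}{a}.$$

Duhamel's formula gives $\|\mathcal Tg-\mathcal T\widetilde g\|_\infty\le C\varepsilon\|g-\widetilde g\|_\infty$. Strong continuity gives $\|\mathcal T0\|_\infty\to0$ as $\varepsilon\to0$. So for small $\varepsilon$, the map $\mathcal T$ is a contraction of the ball $\|g\|_\infty\le\delta$ into itself. Its fixed point satisfies

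$$(B-g)a=h-ga=e^{-\varepsilon(B-g)}h.$$

For $c_1=c+g$, this means that $\lambda P_\lambda a=e^{-\varepsilon\lambda}P_\lambda h$ for every eigenvalue $\lambda$ of $A-c_1$. Hence Condition A holds whatever $c_2$ is; it is not affected by a shift of the spectrum. Since $a>0$ on $\overline\Omega$, we have $\omega=\Omega$ for every $\gamma$. By Theorem 1, $c_1$ is identifiable, and $\|c_1-c\|_\infty\le\delta$.

**Second Step: the exceptional set is meager.**

Let $(\gamma_k)$ be a countable base of non-empty open subsets of $\partial\Omega$. For integers $k,m\ge1$, let $\mathcal E_{k,m}$ be the set of $c_1\in C(\overline\Omega)$ for which some $c_2$ satisfies

$$\|c_2\|_{L^\infty(\Omega)}\le m,\qquad\|c_1-c_2\|_{H^{-1}(\Omega)}\ge\frac1m,\qquad u=v\ \text{ on }\gamma_k\times(0,1).\tag{5.1}$$

By analyticity in $t$, every non-identifiable $c_1\in C(\overline\Omega)$ belongs to some $\mathcal E_{k,m}$.

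Each $\mathcal E_{k,m}$ is closed. Indeed, let $c_1^j\in\mathcal E_{k,m}$ converge uniformly to $c_1$, and let $c_2^j$ be as in (5.1). Along a subsequence, $c_2^j\to c_2$ weakly-$*$ in $L^\infty(\Omega)$, and hence strongly in $H^{-1}(\Omega)$. The corresponding solutions are bounded in $L^2(0,1;H^2(\Omega))\cap H^1(0,1;L^2(\Omega))$. By the Aubin–Lions lemma, a further subsequence converges in $L^2(0,1;H^1(\Omega))$. The limits solve (1.1) with $c_1$ and $c_2$, and the traces converge. So (5.1) holds in the limit.

The set $\mathcal E_{k,m}$ contains no identifiable potential, so it has empty interior by the First Step. By Baire's theorem, the complement of $\bigcup_{k,m}\mathcal E_{k,m}$ is a dense $G_\delta$ set. ∎

## 6. Appendix: Proof of Lemma 2.1

It suffices to treat $w\in C_c^\infty(V^+)$. Case (a) then follows by translation and mollification. Case (b) follows by cutting off near $d=0$, where $w$ is flat.

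Write $\mathbf a=(a_{ij})$ and $\langle\xi,\eta\rangle=\mathbf a\xi\cdot\eta$. Set

$$\Phi=s\psi-\tau\log d=h(d)-s|x-x_0|^2,\qquad h(t)=s\Big(-t+\frac M2t^2\Big)-\tau\log t,$$

$$X=\mathbf a\nabla\Phi,\qquad\mu=s+\frac\tau d,\qquad\rho=h''(d)=Ms+\frac{\tau}{d^2}.$$

Below, $C$, $c$ and the $O$-terms do not depend on $M$, $s$, $\tau$, $\lambda$, or on further shrinking of $V$.

Since $0<d\le\frac1{2M}$, and $\tau=0$ or $\tau\ge1$, we have

$$\frac\mu2\le-h'(d)\le\mu,\qquad M\mu\le\rho\le M\mu+\mu^2,\qquad\rho\mu^2\ge s^3+\frac{\tau^3}{d^4}.\tag{6.1}$$

For $V$ small, it follows that $|\nabla\Phi|\le C\mu$ and $|\langle\nabla d,\nabla\Phi\rangle|\ge c\mu$. Moreover,

$$\nabla^2\Phi=\rho\,\nabla d\otimes\nabla d+O(\mu),\qquad\nabla\operatorname{div}X=h'''(d)\langle\nabla d,\nabla d\rangle\nabla d+O(\rho).\tag{6.2}$$

Put $z=e^\Phi w$ and $W=\langle\nabla\Phi,\nabla\Phi\rangle+\lambda$. Then $0\le W\le C\mu^2$, because $\lambda\le s^2$. We have

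$$e^\Phi(A-\lambda)w=\mathcal Sz+\mathcal Kz,\qquad\mathcal Sz=Az-Wz,\qquad\mathcal Kz=2X\cdot\nabla z+(\operatorname{div}X)z.$$

Integration by parts, with summation over repeated indices, gives

$$(\mathcal Sz,\mathcal Kz)=\int\Big\{2a_{ij}\,\partial_iX_k\,\partial_jz\,\partial_kz-X_k\,\partial_ka_{ij}\,\partial_iz\,\partial_jz+z\langle\nabla\operatorname{div}X,\nabla z\rangle+(X\cdot\nabla W)z^2\Big\}dx.$$

By (6.2), the first two terms add up to $2\rho\langle\nabla d,\nabla z\rangle^2+O(\mu|\nabla z|^2)$. The modulus of the third is at most

$$\rho\langle\nabla d,\nabla z\rangle^2+\mu|\nabla z|^2+C\Big(\frac{h'''(d)^2}{\rho}+\frac{\rho^2}{\mu}\Big)z^2.$$

For the fourth,

$$X\cdot\nabla W=2\rho\langle\nabla d,\nabla\Phi\rangle^2+O(\mu^3)\ge c\rho\mu^2-C\mu^3.$$

To control the gradient, we use $|\nabla\mu|\le C\rho$ in the identity

$$(\mathcal Sz,\mu z)=\int\big\{\mu\langle\nabla z,\nabla z\rangle+z\langle\nabla\mu,\nabla z\rangle-\mu Wz^2\big\}dx.$$

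This yields

$$\int\mu|\nabla z|^2dx\le C\|\mathcal Sz\|\,\|\mu z\|+C\int\Big(\mu^3+\frac{\rho^2}\mu\Big)z^2dx.$$

We insert these estimates into $\|\mathcal Sz+\mathcal Kz\|^2\ge\|\mathcal Sz\|^2+2(\mathcal Sz,\mathcal Kz)$. Using $C\|\mathcal Sz\|\,\|\mu z\|\le\|\mathcal Sz\|^2+C'\|\mu z\|^2$ and $\mu\ge1$, we obtain

$$\|e^\Phi(A-\lambda)w\|^2\ge\int\Big\{c\rho\mu^2-C\Big(\mu^3+\frac{\rho^2}\mu+\frac{h'''(d)^2}\rho\Big)\Big\}z^2dx.$$

By (6.1) and $h'''(d)=-2\tau d^{-3}$,

$$\mu^3\le\frac{\rho\mu^2}M,\qquad\frac{\rho^2}\mu\le\Big(\frac M{s^2}+\frac1s\Big)\rho\mu^2,\qquad\frac{h'''(d)^2}\rho\le\frac{4\tau}{d^4}\le\frac{4}{\tau_0^2}\rho\mu^2.$$

The last inequality is trivial for $\tau=0$. We choose $M$ and $\tau_0$ large, then $V$ small, and then $s_0$ large. The last inequality in (6.1) now gives

$$\int\Big(s^3+\frac{\tau^3}{d^4}\Big)e^{2\Phi}w^2dx\le C\int e^{2\Phi}|(A-\lambda)w|^2dx.$$

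Enlarging $s_0$ once more, we absorb the term $c_2w$ and obtain (2.1). ∎
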